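\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf A Single Coupling by Reflection and Gradient Estimates for Non-Linear Monotone SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\def\H{\mathbb H}\def\V{\mathbb V}\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\d{\mathrm d}\def\e{\mathrm e}\def\n{\mathbf n}\def\osc{\mathrm{osc}}
\def\<{\langle}\def\>{\rangle}\def\B{\mathscr B}\def\L{\mathscr L}
\maketitle

\begin{abstract}
A short proof is given of F.-Y. Wang's gradient/H\"older estimates for the Markov semigroups of non-linear monotone SPDEs. It uses one coupling by reflection, whose mirror is regularized at the scale of the current distance, and one bounded supermartingale. Under unchanged hypotheses, the three cases of Wang's main theorem follow from a single Lipschitz estimate. The same argument recovers his results on exponential convergence and on equations of fast-diffusion type, and for the latter it gives a gradient estimate with multiplicative noise.
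\end{abstract}

\section{Introduction}

The variational theory of Pardoux \cite{P} and Krylov and Rozovskii \cite{KR} treats the stochastic porous media, $p$-Laplacian and fast-diffusion equations in one framework. Smoothing properties of the associated semigroups were obtained through couplings by change of measure, see \cite{W07,LW08,L} for additive noise and \cite{Z} for multiplicative noise. Wang \cite{W} then used couplings by reflection to prove gradient and H\"older estimates. Our aim is to simplify his proof, which is the only one known to us.

Let $\V\subset\H\subset\V^*$ be a Gelfand triple, with $\V$ a reflexive Banach space and $(\H,\<\cdot,\cdot\>,\|\cdot\|)$ a separable Hilbert space. As in \cite{W}, we study
\begin{equation}\label{E}
\d X_t=A(t,X_t)\d t+B(t,X_t)\d W^{(1)}_t+Q\,\d W^{(2)}_t,\qquad t\in[0,T].
\end{equation}
Here $W^{(1)},W^{(2)}$ are independent cylindrical Brownian motions on $\H$, $Q$ belongs to the space $\L_{HS}(\H)$ of Hilbert--Schmidt operators, and $A:[0,T]\times\V\to\V^*$ and $B:[0,T]\times\V\to\L_{HS}(\H)$ are measurable. Write
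$$\Gamma(t,u,v)={}_{\V^*}\<A(t,u)-A(t,v),u-v\>_\V+\tfrac12\|B(t,u)-B(t,v)\|_{HS}^2 .$$
The standing conditions are that, for positive constants $r,K,C_0,\theta_0$ and all $t\in[0,T]$, $u,v,v'\in\V$:
\begin{enumerate}
\item[$(A1)$] (Monotonicity) $\Gamma(t,u,v)\le K\|u-v\|^2$.
\item[$(A2)$] (Hemicontinuity) $s\mapsto{}_{\V^*}\<A(t,u+sv),v'\>_\V$ is continuous on $\R$.
\item[$(A3)$] (Coercivity) ${}_{\V^*}\<A(t,v),v\>_\V+\frac12\|B(t,v)\|_{HS}^2\le C_0(1+\|v\|^2)-\theta_0\|v\|_\V^{1+r}$.
\item[$(A4)$] (Growth) $|{}_{\V^*}\<A(t,v),u\>_\V|\le C_0(1+\|u\|_\V^{1+r}+\|v\|_\V^{1+r}+\|u\|^2+\|v\|^2)$.
\end{enumerate}
A solution is a continuous adapted $\H$-valued process which satisfies the integrated equation in $\V^*$ and has $\E\int_0^T(\|X_t\|^2+\|X_t\|_\V^{1+r})\d t<\infty$. We use only the following two facts from the variational theory. See \cite[Theorems 2.1 and A.2]{RRW}, applied with $R(v)=\|v\|_\V^{1+r}+\|v\|^2$, and also \cite{KR,LRb}.
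\begin{enumerate}
\item[(F1)] Under $(A1)$--$(A4)$, the equation $\d X_t=A(t,X_t)\d t+B(t,X_t)\d W_t$, with $W$ cylindrical on any separable Hilbert space, has a unique solution from each initial point, and $\E\sup_{t\le T}\|X_t\|^2<\infty$. The coefficients may be random and progressively measurable. If they are deterministic, the solution is unique in law and Markov.
\item[(F2)] If $Z$ is a solution, or the difference of solutions of two such equations, and $\d Z_t=a_t\d t+\sigma_t\d W_t$, then
$$\d\|Z_t\|^2=\big(2\,{}_{\V^*}\<a_t,Z_t\>_\V+\|\sigma_t\|_{HS}^2\big)\d t+2\<Z_t,\sigma_t\d W_t\>.$$
\end{enumerate}
By (F2), $(A1)$ and Gronwall's lemma, uniqueness is local: two solutions which obey the same equation between two stopping times, and agree at the first, agree up to the second.

For $f$ in the space $\B_b(\H)$ of bounded Borel functions, let $P_{s,t}f(x)=\E f(X_{s,t}(x))$, where $X_{s,\cdot}(x)$ solves \eqref{E} from $x$ at time $s$. Put $P_t=P_{0,t}$, $\osc(f)=\sup f-\inf f$ and
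$$\|z\|_Q=\inf\{\|x\|:\ (QQ^*)^{1/2}x=z\},\qquad \inf\emptyset=\infty.$$

The coupling by reflection is due to Lindvall and Rogers \cite{LR}, and Priola and Wang \cite{PW} showed that it is enough to reflect an additive part of the noise. For \eqref{E}, the natural mirror has normal $Q^{-1}(X_t-Y_t)$, which is not continuous on $\H$. The proof in \cite{W} therefore works with a sequence of couplings, which have normals $(Q+\frac1n)^{-1}(X_t-Y_t)$ and involve a third Brownian motion. It carries errors in $n$ through the estimates. Following \cite{CL}, it then bounds an exit probability and a mean exit time, with a different test function in each of three cases. We make two changes.
\begin{enumerate}
\item[(i)] We keep Wang's resolvent, but replace $\frac1n$ by the distance $\|X_t-Y_t\|$. This only changes $K$ into $K+2$, and by Jensen's inequality no noise is lost in the direction $X_t-Y_t$. So there is one coupling and there are no error terms.
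\item[(ii)] We divide the distance by a deterministic scale which vanishes at time $t$, and apply one bounded concave function. The result is a supermartingale, which directly bounds the probability of not having met by time $t$. No cases arise.
\end{enumerate}
Time-dependent concave functions of the distance, as in (ii), are known for the heat equation. See Kuwada and Sturm \cite{KS} and the references there, and Andrews and Clutterbuck \cite{AC} for a PDE counterpart. For $r<1$ we also multiply the distance by a power of a Lyapunov function, a device used in Harris-type theorems \cite{HMS,EGZ}. This replaces the higher and exponential moment estimates used in \cite{W}.

Section 2 states the results and deduces the three theorems of \cite{W} from them. The coupling is constructed in Section 3. Sections 4 and 5 treat $r\ge1$ and $r\in(0,1)$ respectively, and Section 6 contains examples.

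\section{Main results}

The following two strengthenings of $(A1)$ are the hypotheses of \cite{W}. In both, $K,\theta>0$ are constants and the inequality is required for all $t\in[0,T]$ and $u\ne v$ in $\V$.
\begin{enumerate}
\item[$(A1')$] $r\ge1$, $\kappa>r-1$, and
$$\Gamma(t,u,v)\le K\|u-v\|^2-\theta\|u-v\|^{r+1-\kappa}\|u-v\|_Q^\kappa.$$
\item[$(A1'')$] $r\in(0,1)$, $\kappa>0$, and
$$\Gamma(t,u,v)\le K\|u-v\|^2-\theta\,\frac{\|u-v\|^{2-\kappa}\|u-v\|_Q^\kappa}{(\|u\|_\V\vee\|v\|_\V)^{1-r}}.$$
\end{enumerate}

\subsection{For $r\ge1$}

\begin{thm}\label{T1}
Assume $(A1')$ and $(A2)$--$(A4)$, and let $\alpha=\frac{2(\kappa+1-r)}{\kappa+2}$. There is a constant $C$, depending only on $K,\theta,\kappa,r$, such that
\begin{equation}\label{LIP}
|P_{s,t}f(x)-P_{s,t}f(y)|\le\frac{C\|f\|_\infty\|x-y\|}{\{(t-s)\wedge1\}^{1/\alpha}}
\end{equation}
for all $0\le s<t\le T$, $f\in\B_b(\H)$ and $x,y\in\H$.
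\end{thm}

\paragraph{Remark 2.1.} This contains all three assertions of \cite[Theorem 2.1]{W}.

(1) Letting $y\to x$ gives
$$\|\nabla P_{s,t}f\|(x):=\limsup_{y\to x}\frac{|P_{s,t}f(x)-P_{s,t}f(y)|}{\|x-y\|}\le\frac{C\|f\|_\infty}{\{(t-s)\wedge1\}^{\frac{\kappa+2}{2\kappa+2-2r}}}.$$
This is the first assertion, which is stated there only for $\kappa>2r$.

(2) If $\kappa=2r$, then $\alpha=1$, and \eqref{LIP} is the second assertion without its factor $\{\log(\e+\|x-y\|^{-1})\}^{r/(r+1)}\ge1$.

(3) If $r-1<\kappa<2r$, then $\alpha<1$. The left side of \eqref{LIP} is at most $2\|f\|_\infty$, and $u\wedge1\le u^\alpha$ for $u\ge0$. This gives the third assertion,
$$|P_{s,t}f(x)-P_{s,t}f(y)|\le\frac{(C\vee2)\|f\|_\infty\|x-y\|^{\frac{2(\kappa+1-r)}{\kappa+2}}}{(t-s)\wedge1}.$$

\begin{thm}\label{T2}
Assume $(A1')$ and $(A2)$--$(A4)$ for every $T>0$, with the constants in $(A1')$ independent of $T$.
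\begin{enumerate}
\item[$(1)$] If $r>1$, there are $C,\lambda>0$ such that $\osc(P_tf)\le C\|f\|_\infty\e^{-\lambda t}$ for all $t\ge0$ and $f\in\B_b(\H)$.
\item[$(2)$] If $r=1$ and, for some $K_0>0$, $\Gamma(t,u,v)\le-K_0\|u-v\|^2$ for all $t,u,v$, then there is $C>0$ such that
$$|P_tf(x)-P_tf(y)|\le C\|f\|_\infty\|x-y\|\e^{-K_0t},\qquad t\ge1,\ f\in\B_b(\H),\ x,y\in\H.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.2.} Part (1) is \cite[Theorem 2.2(1)]{W}. As in Remark 2.1, part (2) implies the three bounds in \cite[Theorem 2.2(2)]{W} for $t\ge1$. These are stated there for $t\ge0$, but $t$ has to be kept away from $0$, since $f$ may be discontinuous.

\subsection{For $r\in(0,1)$}

Let
$$\delta=\frac{1-r}{\kappa(1+r)},\qquad\gamma=\frac{4+\kappa(1+r)}{2\kappa(1+r)},\qquad\mu=1\wedge\frac2{1+2\delta}.$$

\begin{thm}\label{T3}
Assume $(A1'')$ and $(A2)$--$(A4)$. There is a constant $C$ such that, for all $0\le s<t\le T$, $f\in\B_b(\H)$ and $x,y\in\H$,
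\begin{equation}\label{FD}
|P_{s,t}f(x)-P_{s,t}f(y)|\le C\|f\|_\infty\big(\|x-y\|\,\Lambda\big)^\mu,\qquad
\Lambda:=\frac{(1+\|x\|^2+\|y\|^2)^\delta}{\{(t-s)\wedge1\}^\gamma}.
\end{equation}
\end{thm}

\paragraph{Remark 2.3.} (1) As in Remark 2.1(3), $\mu$ may be replaced in \eqref{FD} by any $m\in(0,\mu]$. Since $\Lambda\ge1$, we obtain the bound $C\|f\|_\infty\|x-y\|^m\Lambda^{m'}$ whenever $0<m\le\mu\wedge m'$. After deleting logarithmic terms, which only enlarge them, the six bounds of \cite[Theorem 2.3]{W} have this form, with $(m,m')$ as follows.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 &\text{general }B,\text{ any }p>0&\text{bounded }B\\ \hline
\kappa>2&\big(\frac{2p\kappa}{2p\kappa+\kappa+2},\frac{2p\kappa}{2p\kappa+\kappa+2}\big)&(1,1)\\
\kappa=2&\big(\frac p{p+1},\frac p{p+1}\big)&(1,1)\\
\kappa<2&\big(\frac{2p\kappa}{(p+1)(\kappa+2)},\frac{2p\kappa}{2p\kappa+\kappa+2}\big)&\big(\frac{2\kappa}{\kappa+2},1\big)
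\end{array}$$
As $\delta<1/\kappa$, we have $\mu\ge1\wedge\frac{2\kappa}{\kappa+2}$. Hence all six follow, and $B$ need not be bounded.

(2) If $\kappa\ge\frac{2(1-r)}{1+r}$, then $\mu=1$ and
$$\|\nabla P_{s,t}f\|(x)\le\frac{C\|f\|_\infty(1+\|x\|^2)^\delta}{\{(t-s)\wedge1\}^\gamma}.$$
In \cite{W} this estimate is derived from a log-Harnack inequality when $B=0$ and $\kappa\ge\frac4{1+r}$. It is left open there for non-constant $B$ and for smaller $\kappa$.

\section{A coupling by reflection}

Assume $(A2)$--$(A4)$ and one of $(A1')$, $(A1'')$. Replacing $Q$ by $(QQ^*)^{1/2}$ changes neither the law of $QW^{(2)}$ nor $\|\cdot\|_Q$, so we take $Q$ symmetric and non-negative. Each of $(A1')$, $(A1'')$ forces $\|v\|_Q<\infty$ for $v\in\V$. Thus $Q$ has dense range, and its eigenvalues $q_i$ are positive. If $z$ has coordinates $z_i$ in an orthonormal eigenbasis, then $\|z\|_Q^2=\sum_iz_i^2/q_i^2$.

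Put $\n(0)=0$ and, for $z\ne0$,
$$v(z)=(Q+\|z\|I)^{-1}z,\qquad\n(z)=\frac{v(z)}{\|v(z)\|},\qquad b(z)=\frac{\<Q\n(z),z\>}{\|z\|^2}.$$

\begin{lem}\label{L1}
The map $\n$ is Lipschitz on $\{\|z\|\ge\varepsilon\}$ for each $\varepsilon>0$, and
\begin{equation}\label{MIR}
\|Q\n(z)\|^2\le(b(z)^2+1)\|z\|^2,\qquad b(z)\ge\frac1{\|z\|_Q},\qquad z\ne0.
\end{equation}
\end{lem}

\begin{proof}
We have $\frac{\|z\|}{\|Q\|+\|z\|}\le\|v(z)\|\le1$ and
$$(Q+\|z\|I)\big(v(z)-v(z')\big)=z-z'-(\|z\|-\|z'\|)v(z').$$
So $\|v(z)-v(z')\|\le2\|z-z'\|/\|z\|$, and the Lipschitz property follows. Next,
$$Q\n(z)=\frac z{\|v(z)\|}-\|z\|\n(z).$$
Hence the component of $Q\n(z)$ orthogonal to $z$ has norm at most $\|z\|$, which is the first inequality in \eqref{MIR}. The same identity gives $b(z)\ge\|v(z)\|^{-1}-1$. The function $\phi(s)=s(1+\sqrt s)^{-2}$ is concave, since $\phi'(s)=(1+\sqrt s)^{-3}$. By Jensen's inequality, with $\phi(\infty)=1$,
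$$\|v(z)\|^2=\sum_i\frac{z_i^2}{\|z\|^2}\,\phi\Big(\frac{\|z\|^2}{q_i^2}\Big)\le\phi\big(\|z\|_Q^2\big).$$
This says that $\|v(z)\|^{-1}\ge1+\|z\|_Q^{-1}$, and proves the second inequality.
\end{proof}

Fix $x\ne y$ and let $X$ solve \eqref{E} with $X_0=x$. For $a\in\H$ write $R_a=I-2\,a\otimes a$; this operator is orthogonal if $\|a\|\in\{0,1\}$. Consider
\begin{equation}\label{Y}
\d Y_t=A(t,Y_t)\d t+B(t,Y_t)\d W_t^{(1)}+QR_{\n(X_t-Y_t)}\d W_t^{(2)},\qquad Y_0=y.
\end{equation}

\begin{prp}\label{P1}
Equation \eqref{Y} has a solution $Y$ which has the law of $X_{0,\cdot}(y)$ and coincides with $X$ from the time $\tau:=\inf\{t\le T:X_t=Y_t\}$ on. In particular,
\begin{equation}\label{CI}
|P_tf(x)-P_tf(y)|\le\osc(f)\,\P(\tau>t),\qquad t\in(0,T],\ f\in\B_b(\H).
\end{equation}
\end{prp}

\begin{proof}
This is the usual localization for a locally Lipschitz coefficient. The map $\n_j(z)=\{(2j\|z\|-1)^+\wedge1\}\n(z)$ is bounded and Lipschitz on $\H$, and so is $z\mapsto QR_{\n_j(z)}\in\L_{HS}(\H)$. Such a coefficient in front of $W^{(2)}$ only changes the constants in $(A1)$ and $(A3)$. By (F1), equation \eqref{Y} with $\n_j$ in place of $\n$ has a solution $Y^j$. Let $\sigma_j=T\wedge\inf\{t:\|X_t-Y^j_t\|\le1/j\}$. By local uniqueness, $Y^{j+1}=Y^j$ on $[0,\sigma_j]$, so $\sigma_j$ increases to a limit $\sigma$.

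Put $a_t=\n(X_t-Y_t^j)$ for $t<\sigma_j$, and $a_t=0$ for $t\ge\sigma$. By L\'evy's characterization, $\widetilde W=\int_0^\cdot R_{a_t}\d W_t^{(2)}$ is a cylindrical Brownian motion independent of $W^{(1)}$. Let $Y$ solve \eqref{E} from $y$ with $\widetilde W$ in place of $W^{(2)}$. It has the required law, and $Y=Y^j$ on $[0,\sigma_j]$ by local uniqueness. If $\sigma<T$, then $X_\sigma=Y_\sigma$ by continuity, and so $X=Y$ on $[\sigma,T]$ by local uniqueness. Thus $\sigma=\tau\wedge T$ and $a_t=\n(X_t-Y_t)$ for $t<T$, so $Y$ solves \eqref{Y}.
\end{proof}

We now compute the distance. Differentials on $[0,\tau)$ are understood by localization, and an inequality between them means that the two sides differ by the differential of a continuous monotone process. Let $Z=X-Y$ and $\rho=\|Z\|$. On $[0,\tau)$ put
$$b_t=b(Z_t),\qquad\xi_t=K-\frac{\Gamma(t,X_t,Y_t)}{\rho_t^2}\ge0,$$
$$\d w_t=\<\n(Z_t),\d W_t^{(2)}\>,\qquad\d M_t=\frac{\<Z_t,(B(t,X_t)-B(t,Y_t))\d W_t^{(1)}\>}{\rho_t^2}.$$
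Then $\d\<w\>_t=\d t$ and $\<w,M\>=0$. The $W^{(2)}$-part of $\d Z_t$ is $2Q\n(Z_t)\d w_t$, so (F2) and \eqref{MIR} give
$$\d\rho_t^2\le2\rho_t^2\big\{(K+2+2b_t^2-\xi_t)\d t+\d M_t+2b_t\d w_t\big\}.$$
It\^o's formula for the square root cancels the term $2b_t^2$, and leaves
\begin{equation}\label{RHO}
\frac{\d\rho_t}{\rho_t}\le(K+2-\xi_t)\d t-\frac12\d\<M\>_t+\d M_t+2b_t\d w_t,\qquad b_t\ge\frac1{\|Z_t\|_Q}.
\end{equation}
Note that $0<\|Z_t\|_Q<\infty$ for a.e. $t<\tau$, because $Z_t\in\V$ for a.e. $t$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The coupling time is controlled by a one-dimensional lemma. For $\beta>0$ let
$$G_\beta(u)=c_\beta\int_0^u\exp\Big(-\frac2\beta s^\beta\Big)\d s,\qquad u\ge0,$$
where $c_\beta$ is chosen so that $G_\beta(\infty)=1$. This function is increasing and concave, $G_\beta(u)<1$, and $G_\beta(u)\le c_\beta u$.

\begin{lem}\label{L2}
Let $\alpha,c,L>0$ and $p\in(0,1)$. Let $U\ge0$ be a continuous adapted process on $[0,T]$, with deterministic $U_0>0$ and first zero $\tau$. Suppose that on $[0,\tau)$
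$$\frac{\d U_t}{U_t}\le(L-\zeta_t)\d t+\d S_t,\qquad\d\<S\>_t\ge\eta_t\d t,\qquad\zeta_t^{1-p}\eta_t^p\ge c\,U_t^{-\alpha}\ \text{ a.e.},$$
where $S$ is a continuous local martingale and $\zeta,\eta\ge0$. Then, with $C_1$ depending only on $\alpha,c,L$,
$$\P(\tau>t)\le G_{\alpha/p}\Big(\frac{C_1U_0}{(t\wedge1)^{1/\alpha}}\Big),\qquad t\in(0,T].$$
\end{lem}

\begin{proof}
Write $G=G_{\alpha/p}$, so that $\frac12uG''(u)=-u^{\alpha/p}G'(u)$. Fix $t$, and for $s\in[0,t)$ put
$$\ell_s=\Big\{\frac cL\big(1-\e^{-\alpha L(t-s)}\big)\Big\}^{1/\alpha},\qquad u_s=\frac{U_s}{\ell_s}.$$
Since $\ell_s'/\ell_s=L-c\,\ell_s^{-\alpha}$, It\^o's formula gives, for $s<t\wedge\tau$,
$$\d G(u_s)\le u_sG'(u_s)\big\{(c\,\ell_s^{-\alpha}-\zeta_s-u_s^{\alpha/p}\eta_s)\d s+\d S_s\big\}.$$
The drift is non-positive, because
$$\zeta_s+u_s^{\alpha/p}\eta_s\ge\zeta_s^{1-p}\big(u_s^{\alpha/p}\eta_s\big)^p\ge c\,u_s^\alpha U_s^{-\alpha}=c\,\ell_s^{-\alpha}.$$
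So the bounded process $G(u_s)$, stopped when $U$ first enters $[0,1/j]$, is a supermartingale. Letting $j\to\infty$ gives $\E[G(u_s)1_{\{\tau>t\}}]\le G(u_0)$. On $\{\tau>t\}$ we have $U_t>0$, so $u_s\to\infty$ as $s\uparrow t$. Hence $\P(\tau>t)\le G(U_0/\ell_0)$. Finally, $\ell_0^\alpha\ge\frac cL(1-\e^{-\alpha L})(t\wedge1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By a time shift we may take $s=0$. Let $x\ne y$. By $(A1')$, $\xi_t\ge\theta\rho_t^{r-1-\kappa}\|Z_t\|_Q^\kappa$. With $\eta_t=\|Z_t\|_Q^{-2}$ and $p=\frac\kappa{\kappa+2}$, the powers of $\|Z_t\|_Q$ cancel:
$$\xi_t^{1-p}\eta_t^p\ge\theta^{\frac2{\kappa+2}}\rho_t^{-\alpha}.$$
By \eqref{RHO}, Lemma \ref{L2} applies with $U=\rho$, $\zeta=\xi$, $L=K+2$ and $\d S=\d M+2b\,\d w$. Together with \eqref{CI}, it gives
\begin{equation}\label{G}
|P_tf(x)-P_tf(y)|\le\osc(f)\,G_{\alpha/p}\Big(\frac{C_1\|x-y\|}{(t\wedge1)^{1/\alpha}}\Big).
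\end{equation}
Since $G_\beta(u)\le c_\beta u$, this proves \eqref{LIP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $s\ge0$ and let $\varphi(t)=\E\|X_{s,s+t}(x)-X_{s,s+t}(y)\|^2$, where both solutions are driven by the same noises.

(1) By (F2), $(A1')$, the bound $\|z\|_Q\ge\|z\|/\|Q\|$ and Jensen's inequality,
$$\varphi'\le2K\varphi-2\theta\|Q\|^{-\kappa}\varphi^{\frac{1+r}2}\quad\text{a.e.}$$
As $r>1$, it follows that $\varphi(1)\le C_2^2$ for a constant $C_2$ independent of $s,x,y$. Apply \eqref{G} to $P_{s+1,s+2}$. The Markov property and the concavity of $G_{\alpha/p}$ give
$$\osc(P_{s,s+2}f)\le G_{\alpha/p}(C_1C_2)\,\osc(f).$$
Since $G_{\alpha/p}(C_1C_2)<1$ and Markov operators do not increase the oscillation, iteration proves (1).

(2) Now (F2) gives $\varphi(t)\le\e^{-2K_0t}\|x-y\|^2$. Write $P_tf=P_{t-1}P_{t-1,t}f$ and apply \eqref{LIP} to $P_{t-1,t}f$.
\end{proof}

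\section{Proof of Theorem \ref{T3}}

Again take $s=0$ and $x\ne y$. We apply Lemma \ref{L2} to a weighted distance. Let
$$N_t=1+\|X_t\|^2+\|Y_t\|^2,\qquad h_t=\|X_t\|_\V\vee\|Y_t\|_\V,\qquad\nu=\delta\mu,\qquad U_t=\rho_t^\mu N_t^\nu.$$
The first zero of $U$ is $\tau$, and by the definition of $\mu$ we have $\mu\le1$ and $\frac\mu2+\nu\le1$. We work on $[0,\tau)$ and omit the time index. The constants $c_i>0$ below do not depend on $x,y$.

(a) \emph{The weight.} By (F2) and $(A3)$,
\begin{equation}\label{N}
\frac{\d N}N\le\Big(c_1-\theta_0\frac{h^{1+r}}N\Big)\d t+\d M'+\d M'',
\end{equation}
where $M'$ is a stochastic integral with respect to $W^{(1)}$ and
$$\d M''=\frac2N\big\{\<X,Q\,\d W^{(2)}\>+\<Y,QR_{\n(Z)}\d W^{(2)}\>\big\}.$$
Since $R_{\n(Z)}\n(Z)=-\n(Z)$, we have
\begin{equation}\label{COV}
\d\<M'',w\>=\frac2N\<Z,Q\n(Z)\>\d t=\frac{2b\rho^2}N\,\d t\ge0.
\end{equation}

(b) \emph{The weighted distance.} By It\^o's formula,
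$$\frac{\d U}U=\mu\frac{\d\rho}\rho+\nu\frac{\d N}N+\frac{\mu(\mu-1)}2\frac{\d\<\rho\>}{\rho^2}+\frac{\nu(\nu-1)}2\frac{\d\<N\>}{N^2}+\mu\nu\frac{\d\<\rho,N\>}{\rho N}.$$
Insert \eqref{RHO} and \eqref{N}. The brackets coming from $W^{(1)}$, including the term $-\frac\mu2\d\<M\>$ from \eqref{RHO}, add up to
$$\tfrac12\big\{\d\<\mu M+\nu M'\>-2\mu\,\d\<M\>-\nu\,\d\<M'\>\big\}.$$
This is non-positive, because $\frac\mu2+\nu\le1$ and, by the Cauchy--Schwarz inequality,
$$\|\mu a+\nu a'\|^2\le\Big(\frac\mu2+\nu\Big)\big(2\mu\|a\|^2+\nu\|a'\|^2\big),\qquad a,a'\in\H.$$
Among the brackets coming from $W^{(2)}$, only the mixed one can be positive. By \eqref{COV} it equals $4\mu\nu b^2\rho^2N^{-1}\d t$, which is at most $4\|Q\|^2\d t$ since $b\rho\le\|Q\|$. Hence
$$\frac{\d U}U\le(L-\zeta)\d t+\d S,$$
where $L=K+2+c_1+4\|Q\|^2$ and
$$\zeta=\mu\xi+\nu\theta_0\frac{h^{1+r}}N,\qquad\d S=\mu(\d M+2b\,\d w)+\nu(\d M'+\d M'').$$
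By \eqref{COV}, $\d\<S,w\>\ge2\mu b\,\d t$. So the Kunita--Watanabe inequality and \eqref{MIR} give $\d\<S\>\ge\eta\,\d t$ with $\eta=4\mu^2\|Z\|_Q^{-2}$.

(c) \emph{Conclusion.} By $(A1'')$, $\xi\ge\theta\rho^{-\kappa}\|Z\|_Q^\kappa h^{r-1}$. Let $k=\frac{\kappa(1+r)}2$, so that $k\delta=\frac{1-r}2$. The powers of $h$ cancel in
$$\zeta\ge(\mu\xi)^{\frac{1+r}2}\Big(\nu\theta_0\frac{h^{1+r}}N\Big)^{\frac{1-r}2}\ge c_2\frac{\|Z\|_Q^k}{\rho^kN^{k\delta}}=c_2\|Z\|_Q^k\,U^{-k/\mu}.$$
Take $p=\frac k{k+2}$. Since $\gamma=\frac{k+2}{2k}$, we get $\zeta^{1-p}\eta^p\ge c_3U^{-1/(\mu\gamma)}$. Lemma \ref{L2}, with $\frac1{\mu\gamma}$ in place of $\alpha$, yields
$$\P(\tau>t)\le\frac{c_4U_0}{(t\wedge1)^{\mu\gamma}}=c_4\big(\|x-y\|\,\Lambda\big)^\mu,$$
and \eqref{FD} follows from \eqref{CI}. \qed

\section{Applications to specific models}

We revisit the three models of \cite[Section 6]{W}, for brevity on the interval $(0,1)$. The hypotheses are checked in the same way as there. Let $e_i=\sqrt2\sin(i\pi\,\cdot)$ and $Qe_i=i^{-a}e_i$, with $a\in(\frac12,1]$. Let $B:\H\to\L_{HS}(\H)$ be Lipschitz. Conditions $(A2)$--$(A4)$ are standard for these models \cite{LRb,RRW}. Below, $z=u-v$.

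\subsection{Stochastic porous media and $p$-Laplacian equations}

Let $r>1$ and take one of
\begin{align*}
A(v)&=(|v|^{r-1}v)'',&\V&=L^{1+r}(0,1),&\H&=H^{-1}(0,1);\\
A(v)&=(|v'|^{r-1}v')',&\V&=W_0^{1,1+r}(0,1),&\H&=L^2(0,1).
\end{align*}
In both cases $\Gamma(t,u,v)\le K\|z\|^2-c\|z\|_\V^{1+r}$, and H\"older's inequality for the sine series gives $\|z\|_Q\le C\|z\|^{1-a}\|z\|_\V^a$. So $(A1')$ holds with $\kappa=\frac{1+r}a$, and Theorem \ref{T1} gives a gradient estimate for every $a\in(\frac12,1]$. The condition $\kappa>2r$ in \cite{W} restricts this estimate to $a<\frac{1+r}{2r}$.

\subsection{Stochastic fast-diffusion equations}

Take the first model above with $r\in(0,1)$. Let $a\le\frac{1+3r}{2(1+r)}$ and $\kappa=\frac{1+3r}{a(1+r)}\ge2$. The mean value theorem and H\"older's inequality give
$$\Gamma(t,u,v)\le K\|z\|^2-\frac{c\|z\|_\V^2}{(\|u\|_\V\vee\|v\|_\V)^{1-r}}.$$
By H\"older's inequality and the Sobolev embedding $L^{1+r}\subset H^{-\frac{1-r}{2(1+r)}}$,
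$$\|z\|_Q^\kappa\le C\|z\|^{\kappa-2}\sum_{i\ge1}i^{\kappa a-2}\Big(\int_0^1ze_i\Big)^2\le C'\|z\|^{\kappa-2}\|z\|_\V^2.$$
Thus $(A1'')$ holds and $\mu=1$, so the gradient estimate of Remark 2.3(2) is valid for every Lipschitz $B$.

\end{document}
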